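\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,booktabs}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}
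\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}

\title[Invariant spin$^r$ spinors on projective spaces via weights]{Invariant Spin$^r$ Spinors on Projective Spaces via Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C27; 15A66; 53C30}

\begin{document}

\begin{abstract}
Artacho and Hofmann determined the least rank $r$ and twisting $m$ for which the homogeneous realisations of $\CP^n$, $\HP^n$ and $\OP^2$ carry invariant spin$^r$ spinors, and described the geometry of these spinors. We give a short proof of their theorem from the weights of the spin representation, with no explicit model of the Clifford action and no computer calculation. The same argument fills the row of their table that was left blank: for $\HP^{2k}$ one has $r=4$ and $m=2k+1$.
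\end{abstract}

\maketitle

\section{Introduction}

Spinors satisfying a field equation often detect a geometric structure. For instance, a real Killing spinor forces the metric to be Einstein \cite{Fr80} and, in dimension six, nearly K\"ahler \cite{Gr}. To bring manifolds without such spinors into the picture, Espinosa and Herrera \cite{EH} enlarged the structure group to
\[
\Spin^r(N)=\bigl(\Spin(N)\times\Spin(r)\bigr)/\langle(-1,-1)\rangle .
\]
For odd $m$, this group acts on $\Sigma_N\otimes\Sigma_r^{\otimes m}$, where $\Sigma_N$ is the complex spin module. Sections of the associated bundle are called \emph{$m$-twisted spin$^r$ spinors}. Parallel pure spinors with $r=2$ and $r=3$ characterise K\"ahler and quaternionic K\"ahler metrics \cite{HS,Mo}.

Invariant spin$^r$ structures on homogeneous spaces were classified by Artacho and Lawn \cite{AL}. Artacho and Hofmann \cite{AH} then found the least $r$ and $m$ for which the projective spaces carry invariant spinors. Their proof works in an explicit model of the spin representation and builds on the calculations for spheres in \cite{AHL}. For $\OP^2$, it writes out the isotropy action in $16\times16$ matrices, finds highest weight vectors in $\Sigma_{16}$ by computer algebra, and decomposes $\Sigma_9^{\otimes3}$ with the program LiE.

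In this paper we prove their theorem by hand, using three observations.
\begin{enumerate}
\item The dimension of the space of invariant spinors depends only on weights. For $\OP^2$, a character identity shows that only one irreducible summand of $\Sigma_{16}$ matters, and its multiplicity in $\Sigma_9^{\otimes 3}$ is read off from a list of five weights.
\item Purity follows from Schur's lemma and the invariance equation, so the spinors need not be written down.
\item One sum of squares shows both that $\CP^3$ carries invariant generalised Killing spinors and that $\CP^7,\CP^{11},\dots$ do not.
\end{enumerate}

Several ingredients are old. For the symmetric spaces, the decomposition of the spin module is a case of Parthasarathy's formula \cite{Pa}; see \cite{GKRS,Fr01} for $\OP^2$, \cite{Wa} for $\HP^n$, and \cite{Kl} for the method of restricting weights. We do not use these results, since the small parts we need are quicker to prove directly. The identity \eqref{eq:triality} is the triality factorisation familiar from the type IIA supergravity multiplet \cite{GSW}, and Lemma~\ref{lem:pieri} is a case of the Brauer--Klimyk rule. The plan of first taking $\su(n)$- or $\fsp(n)$-invariants, and the resulting count for $\HP^{2k+1}$, follow \cite{AH,AHL}. The pure spinor on $\HP^n$ was first constructed in \cite{HS}, and the generalised Killing spinors on $\CP^3$ in \cite{BFGK}; see also \cite{ACFH}.

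\begin{Theorem*}
Let $G$ be a compact, simple, simply connected Lie group acting transitively on $M=\CP^n$, $\HP^n$ or $\OP^2$. Table~\ref{tab} gives the least $r$ for which some $G$-invariant spin$^r$ structure on $M$ has a non-zero invariant $m$-twisted spinor with $m$ odd, the least such $m$ for this $r$, and the dimension of the space of these spinors. Moreover:
\begin{enumerate}
\item[(a)] In rows $1$, $2$ and $4$, for the symmetric metric, every non-zero invariant spinor is parallel and has a pure multiple. The latter determines a K\"ahler--Einstein or quaternionic K\"ahler structure, as indicated.
\item[(b)] In row $3$ with $n=3$, for each invariant metric the invariant spinors have a basis of generalised Killing spinors. These are Killing exactly for the normal metric, which is therefore Einstein and nearly K\"ahler. For $n>3$, no non-zero invariant spinor is generalised Killing.
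\item[(c)] In rows $5$ and $6$, the invariant spinors are parallel.
\end{enumerate}
\end{Theorem*}

\begin{table}[ht]
\centering\small
\begin{tabular}{clccccll}
\toprule
& $M$ & $G$ & $r$ & $m$ & $\dim$ & Special spinors & Geometry\\
\midrule
1 & $\CP^n$ & $\SU(n+1)$ & $2$ & $1$ & $2$ & pure, parallel & K\"ahler--Einstein\\
2 & $\CP^{2k+1}$, $k$ even & $\Sp(k+1)$ & $2$ & $1$ & $2^{*}$ & pure, parallel & K\"ahler--Einstein\\
3 & $\CP^{2k+1}$, $k$ odd & $\Sp(k+1)$ & $1$ & $1$ & $2$ & gen.\ Killing$^\dagger$ & Einstein, nearly K\"ahler$^\dagger$\\
\midrule
4 & $\HP^n$, $n$ odd & $\Sp(n+1)$ & $3$ & $n$ & $1$ & pure, parallel & quaternionic K\"ahler\\
5 & $\HP^n$, $n$ even & $\Sp(n+1)$ & $4$ & $n+1$ & $2n+2$ & parallel & --\\
\midrule
6 & $\OP^2$ & $F_4$ & $9$ & $3$ & $4$ & parallel & --\\
\bottomrule
\end{tabular}
\medskip
\caption{$(*)$ Row 2 refers to the canonical spin$^\C$ structure or its conjugate. Any other structure with non-zero invariant $1$-twisted spinors has a $4$-dimensional space of them. $(\dagger)$ Only for $k=1$.}
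\label{tab}
\end{table}

This is the main theorem of \cite{AH}, with two additions. The qualifications $(*)$ and $(\dagger)$ are made explicit, in agreement with Section~3.2 of that paper. Row~5 is blank in \cite{AH}, where it is shown that $r>3$.

\section{Preliminaries}

We use standard facts on spin modules \cite{LM} and highest weights \cite{Hu}. Throughout, $M=G/H$ has dimension $N$, the group $H$ is compact and connected, $\mathfrak g=\fh\oplus\fm$ is a reductive decomposition, and $\sigma\colon H\to\SO(\fm)$ is the isotropy representation for an invariant metric $g$. Vectors act on spinors by skew-Hermitian maps, with $X\cdot X=-|X|^2$. The \emph{spin lift} of a skew-symmetric endomorphism $A$ is
\[
\widetilde A=\tfrac14\sum_a e_a\cdot Ae_a ,
\]
where $(e_a)$ is an orthonormal basis.

\subsection{Invariant spin$^r$ structures and spinors}

An invariant spin$^r$ structure is a $G$-equivariant lift of the oriented frame bundle to $\Spin^r(N)$. Recording the action of $H$ on the fibre over the base point, we see that it is given by a homomorphism $H\to\Spin^r(N)$ covering $\sigma$; compare \cite{AL}. Let $\varphi\colon H\to\SO(r)$ be the other projection of this homomorphism. The invariant $m$-twisted spinors then form the space
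\[
I^m_\varphi=\bigl(\Sigma_N\otimes\Sigma_r^{\otimes m}\bigr)^{\fh},
\]
where $\fh$ acts through the spin lifts $\widetilde\sigma_*$ and $\widetilde\varphi_*$. This space makes sense for any homomorphism $\varphi$, and the next lemma lets us ignore the lifting condition.

\begin{Lemma}\label{lem:lift}
If $I^m_\varphi\neq0$ for some odd $m$, then $\sigma\times\varphi$ lifts to $\Spin^r(N)$.
\end{Lemma}

\begin{proof}
Lift $\sigma\times\varphi$ to a map from the universal cover $\widetilde H$ to $\Spin(N)\times\Spin(r)$. An element of $\ker(\widetilde H\to H)$ goes to a pair of signs $(\epsilon,\epsilon')$, and so acts on $\Sigma_N\otimes\Sigma_r^{\otimes m}$ by $\epsilon\epsilon'$. As $\widetilde H$ fixes a non-zero vector, $\epsilon=\epsilon'$. Hence the map to $\Spin^r(N)$ descends to $H$.
\end{proof}

\subsection{Weights of the spin representation}

If an orthogonal $\fh$-module $U$ has weights $\pm\alpha_1,\dots,\pm\alpha_l$ (and an extra $0$ in odd dimension), then its spin module $\Sigma(U)$ has weights $\frac12(\pm\alpha_1\pm\dots\pm\alpha_l)$. That is,
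\begin{equation}\label{eq:char}
\ch\Sigma(U)=\prod_{j}\bigl(e^{\alpha_j/2}+e^{-\alpha_j/2}\bigr).
\end{equation}
A unitary module is determined by its character. So $\Sigma(U)$ is self-dual, it does not depend on the invariant metric or the orientation, and $\Sigma(U\oplus U')\cong\Sigma(U)\otimes\Sigma(U')$ when $\dim U$ is even. For the same reason,
\begin{equation}\label{eq:forms}
\Sigma(\C^n)\cong\Lambda^\bullet\C^n\otimes{\det}^{-1/2}\qquad\text{as $\fu(n)$-modules.}
\end{equation}

Let $E=\C^2$ be the standard module of $\Sp(1)$, and let $\Sp(1)\times\Sp(n)$ act on row vectors $x\in\HH^n$ by $x\mapsto qxA^{-1}$.

\begin{Lemma}\label{lem:sp}
As an $\fsp(1)$-module, $\Sigma(\HH^n)^{\fsp(n)}$ is isomorphic to the symmetric power $S^nE$.
\end{Lemma}

\begin{proof}
Left multiplication by $i$ identifies $\HH^n$ with $(\C^2)^n$. By \eqref{eq:forms}, $\Sigma(\HH^n)\cong\Lambda^\bullet\C^{2n}$ under $\Sp(n)$, and $i\in\fsp(1)$ acts on $\Lambda^p$ by $i(p-n)$. A form fixed by the diagonal subgroup $\Sp(1)^n\subseteq\Sp(n)$ is a combination of products of distinct area forms $\omega_1,\dots,\omega_n$ of the summands $\C^2$. If it is also fixed by the permutation matrices, it is a combination of the elementary symmetric polynomials in the $\omega_j$, hence of the powers of $\omega=\sum\omega_j$. Since $\omega$ is the invariant symplectic form, the invariants have basis $1,\omega,\dots,\omega^n$. Their weights $-n,-n+2,\dots,n$ are those of $S^nE$.
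\end{proof}

The dominant weights of $\Spin(9)$ are the vectors $\lambda_1\geq\dots\geq\lambda_4\geq0$ with entries all in $\mathbb Z$ or all in $\mathbb Z+\frac12$. Write $V(\lambda)$ for the corresponding irreducible module. Thus $\C^9=V(1,0,0,0)$, and $\Sigma_9=V(\frac12,\frac12,\frac12,\frac12)$ has the set of weights $P=\{\pm\frac12\}^4$.

\begin{Lemma}\label{lem:pieri}
$V(\lambda)\otimes\Sigma_9$ is the sum of the modules $V(\lambda+\mu)$, over all $\mu\in P$ such that $\lambda+\mu$ is dominant.
\end{Lemma}

\begin{proof}
Weyl's formula reads $\ch V(\lambda)=A_{\lambda+\rho}/A_\rho$, where $A_\nu=\sum_w\operatorname{sgn}(w)e^{w\nu}$ and $\rho=\frac12(7,5,3,1)$. As $P$ is stable under the Weyl group, $A_{\lambda+\rho}\ch\Sigma_9=\sum_{\mu\in P}A_{\lambda+\mu+\rho}$. If $\lambda+\mu$ is not dominant, then $\lambda+\mu+\rho$ has two equal entries or a zero entry, and its term vanishes.
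\end{proof}

\subsection{Special spin$^r$ spinors}

We equip the auxiliary $\SO(r)$-bundle with the canonical connection of $G\to G/H$, for which invariant sections of associated bundles are parallel. On $TM$, the Levi-Civita connection differs from the canonical one by the Nomizu map $\Lambda\colon\fm\to\so(\fm)$, given by \cite[Theorem~13.1]{No}
\begin{equation}\label{eq:nomizu}
2g(\Lambda(X)Y,Z)=g([X,Y]_\fm,Z)+g([Z,X]_\fm,Y)+g([Z,Y]_\fm,X).
\end{equation}
So an invariant spinor satisfies $\nabla_X\psi=\widetilde\Lambda(X)\cdot\psi$ at the base point. On a symmetric space $\Lambda=0$. There, invariant spinors, tensors and subbundles are all parallel, which gives every assertion of parallelism in the main theorem.

A spinor is \emph{generalised Killing} if $\nabla_X\psi=A(X)\cdot\psi$ for a field $A$ of symmetric endomorphisms, and \emph{Killing} if $A$ is a real constant.

Let $(\hat e_k)$ be the standard basis of $\R^r$, and let $\hat e_k\hat e_l\in\mathfrak{spin}(r)$ act on $\Sigma_r^{\otimes m}$ as a derivation. For $k<l$, a spinor $\psi$ defines $2$-forms $\eta_{kl}$ and endomorphisms $\hat\eta_{kl}$ by
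\[
\eta_{kl}(X,Y)=g(\hat\eta_{kl}X,Y)=\re\langle (X\wedge Y)\cdot\hat e_k\hat e_l\cdot\psi,\psi\rangle ,
\]
where $X\wedge Y=X\cdot Y+g(X,Y)$. Following \cite{HS,AH}, we call $\psi$ \emph{pure} if $\hat\eta_{kl}^2=-\Id$ and, when $r\geq3$, also $(\eta_{kl}+2\hat e_k\hat e_l)\cdot\psi=0$. Here $\eta_{kl}$ acts as $\sum_{a<b}\eta_{kl}(e_a,e_b)\,e_a\cdot e_b$, which is twice the spin lift of $\hat\eta_{kl}$.

\begin{Lemma}\label{lem:pure}
Suppose that $\fh=\fa\oplus\fh'$ acts on $\fm$ either as $\fu(1)\oplus\su(n)$ on $\C^n$ or as $\fsp(1)\oplus\fsp(n)$ on $\HH^n$. Suppose also that $\varphi_*$ vanishes on $\fh'$ and maps $\fa$ isomorphically onto $\so(r)$. Then every non-zero $\psi\in I^m_\varphi$ has a pure multiple, and its endomorphisms $\hat\eta_{kl}$ span $\sigma_*(\fa)$.
\end{Lemma}

\begin{proof}
For $\xi\in\fa$ put $f_\xi=\widetilde\varphi_*(\xi)$, and define $F(\xi)\in\so(\fm)$ by
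\[
g(F(\xi)X,Y)=\re\langle(X\wedge Y)\cdot f_\xi\cdot\psi,\psi\rangle .
\]
Since $\psi$ is invariant, $F$ is $H$-equivariant. So $F(\xi)$ commutes with $\fu(n)$, respectively $\fsp(n)$, and is therefore multiplication by an imaginary scalar. By Schur's lemma, $F=c\,\sigma_*|_\fa$ for some $c\in\R$. The invariance equation $\widetilde\sigma_*(\xi)\cdot\psi=-f_\xi\cdot\psi$ gives
\[
c\sum_a|\sigma_*(\xi)e_a|^2=\sum_a g\bigl(F(\xi)e_a,\sigma_*(\xi)e_a\bigr)=4\re\langle\widetilde\sigma_*(\xi)\cdot f_\xi\cdot\psi,\psi\rangle=4|f_\xi\cdot\psi|^2 .
\]
The connected group $\Spin(r)$ does not fix $\psi$, because $-1$ acts as $-1$. Hence $c>0$, and by rescaling $\psi$ we can give $c$ any positive value.

For $r=2$, choose $c$ so that $\hat\eta_{12}^2=-\Id$. For $r=3$, choose $c=1$. The element $\xi$ with $f_\xi=\hat e_k\hat e_l$ is then a unit imaginary quaternion and $\hat\eta_{kl}=\sigma_*(\xi)$. Thus $\hat\eta_{kl}^2=-\Id$, and $(\eta_{kl}+2\hat e_k\hat e_l)\cdot\psi=0$ is twice the invariance equation.
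\end{proof}

\section{Projective spaces}

By Oni\v s\v cik's classification \cite{On} (see also \cite[p.~356]{Zi}), the realisations $G/H$ in the main theorem are
\[
\frac{\SU(n+1)}{\mathrm S(\U(1)\times\U(n))},\qquad
\frac{\Sp(k+1)}{\U(1)\times\Sp(k)},\qquad
\frac{\Sp(n+1)}{\Sp(1)\times\Sp(n)},\qquad
\frac{F_4}{\Spin(9)} .
\]
We treat them in this order. All but the second are irreducible symmetric spaces. On these, every invariant symmetric $2$-tensor is a multiple of the metric, because its eigenspaces are submodules of $\fm$. In particular, the invariant metric is unique up to scale and is Einstein.

\subsection{Hermitian complex projective space}

Here $(z,A)\in H$ acts on $\fm=\C^n$ by $z^{-1}A$, so $\sigma_*$ identifies $\fh$ with $\fu(n)$.

\subsubsection{Invariant spin$^r$ structures and spinors}

A homomorphism $\varphi\colon H\to\SO(2)=\U(1)$ has $\varphi_*=s\tr$ for some $s\in\R$. The values $s=\pm1$ come from $\varphi=(\det\sigma)^{\pm1}$, which give the \emph{canonical} spin$^\C$ structure and its conjugate.

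\begin{Theorem}\label{thm:su}
There are no non-zero invariant spinors with $r=1$. For $r=2$, the space $I^1_\varphi$ has dimension $2$ if $s=\pm1$, and vanishes otherwise.
\end{Theorem}

\begin{proof}
By \eqref{eq:forms}, the $\su(n)$-invariants of $\Sigma_{2n}$ are $\Lambda^0\oplus\Lambda^n$, the other exterior powers being irreducible and non-trivial. On these two lines $\fu(n)$ acts by $\mp\frac12\tr\neq0$. On $\Sigma_2$ it acts by the two characters $\pm\frac s2\tr$. Both claims follow.
\end{proof}

\subsubsection{Special spin$^r$ spinors}

\begin{Corollary}\label{cor:su}
For $s=\pm1$, every non-zero element of $I^1_\varphi$ is parallel and has a pure multiple, whose endomorphism $\hat\eta_{12}$ is a K\"ahler--Einstein structure.
\end{Corollary}

\begin{proof}
Lemma~\ref{lem:pure} gives purity. The orthogonal complex structure $\hat\eta_{12}$ is parallel because $\psi$ is, and we saw above that the metric is Einstein.
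\end{proof}

\subsection{Symplectic complex projective space}

Let $\xi_1,\xi_2,\xi_3$ be the unit quaternions $i,j,k$, placed in the upper left entry of $\fsp(k+1)$. Then $\fh=\R\xi_1\oplus\fsp(k)$ and $\fm=\cV\oplus\cH$. Here $\cV$ is spanned by $v_2=\xi_2$ and $v_3=\xi_3$, and $\cH\cong\HH^k$ consists of the off-diagonal blocks, identified with their first rows. The element $\xi_i$ acts on $\cH$ by left multiplication, which we denote by $J_i$. On $\cV$ we have $[\xi_1,v_2]=2v_3$ and $[\xi_1,v_3]=-2v_2$.

\subsubsection{Invariant spin$^r$ structures and spinors}

The homomorphisms $H\to\SO(2)$ are $\varphi_s(z,A)=z^s$, with $s\in\mathbb Z$.

\begin{Theorem}\label{thm:symp}
For $r=1$, the space of invariant spinors has dimension $2$ if $k$ is odd, and vanishes if $k$ is even. For $k$ even and $r=2$, the space $I^1_{\varphi_s}$ has dimension $2$ if $s=\pm2(k+1)$, has dimension $4$ if $s/2$ is an odd integer with $|s/2|<k$, and vanishes otherwise.
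\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:sp}, $\Sigma(\fm)^{\fsp(k)}\cong\Sigma(\cV)\otimes S^kE$. Its character under $\U(1)$ is
\[
(z+z^{-1})(z^k+z^{k-2}+\dots+z^{-k})=z^{k+1}+2\bigl(z^{k-1}+z^{k-3}+\dots+z^{1-k}\bigr)+z^{-k-1}.
\]
For $r=1$, the dimension is the constant term. For $r=2$, the module $\Sigma_2$ has character $z^{s/2}+z^{-s/2}$, so the dimension is twice the coefficient of $z^{s/2}$.
\end{proof}

\subsubsection{Special spin$^r$ spinors}

Suppose first that $k$ is even, and view $\Sp(k+1)$ inside $\SU(2k+2)$. The element $z\in\U(1)$ becomes $\operatorname{diag}(z,z^{-1},1,\dots,1)$, so $\det\sigma(z)=z^{-2(k+1)}$. Hence $s=\mp2(k+1)$ gives the canonical structure and its conjugate. By dimension, their invariant spinors are exactly those of Theorem~\ref{thm:su}. Corollary~\ref{cor:su} therefore applies to them, for the Fubini--Study metric.

Now let $k$ be odd and $r=1$. Put $B(X,Y)=-\re\tr XY$. As $\cV$ and $\cH$ are irreducible and non-isomorphic, the invariant metrics are, up to scale,
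\[
g_t=B|_{\cV}+\tfrac1{2t}B|_{\cH},\qquad t>0 .
\]
The normal metric is $g_{1/2}$. The vectors $v_2,v_3$ are orthonormal; let $X_1,\dots,X_{4k}$ be an orthonormal basis of $\cH$. For $X\in\cH$, define elements of the Clifford algebra by
\[
L_i=\tfrac14\sum_aX_a\cdot J_iX_a,\qquad C(X)=v_2\cdot J_2X+v_3\cdot J_3X,\qquad Q=v_2L_2+v_3L_3 .
\]
The $L_i$ are the spin lifts of the $J_i$. They commute with $v_2$ and $v_3$, and $[L_2,L_3]=2L_1$.

The $3$-form $B([X,Y],Z)$ on $\fm$ is non-zero only when one argument is in $\cV$ and two are in $\cH$. So \eqref{eq:nomizu} gives $\Lambda(v_i)=(1-t)J_i$ on $\cH$ and $\Lambda(X)v_i=-tJ_iX$, while $\Lambda(v_i)\cV=0$ and $\Lambda(X)\cH\subseteq\cV$. An invariant spinor $\psi$ therefore satisfies
\begin{equation}\label{eq:nabla}
\nabla_{v_i}\psi=(1-t)L_i\psi,\qquad\nabla_X\psi=-\tfrac t2\,C(X)\psi\qquad(i=2,3,\ X\in\cH).
\end{equation}

\begin{Lemma}\label{lem:squares}
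The operator $Q$ is Hermitian, preserves the space of invariant spinors, and has square $(k+1)^2$ there. For an invariant unit spinor $\psi$ and $b\in\R$,
\begin{equation}\label{eq:squares}
\sum_a\bigl|C(X_a)\psi-b\,X_a\cdot\psi\bigr|^2=8(k+1)-8b\langle Q\psi,\psi\rangle+4kb^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Each $v_iL_i$ is a product of commuting skew-Hermitian operators, so $Q$ is Hermitian. Moreover $\sum_aX_a\cdot C(X_a)=-4Q$. As $C$ is a multiple of $\widetilde\Lambda|_\cH$, it is $H$-equivariant, and so $Q$ commutes with $\fh$.

Since $\widetilde\sigma_*(\xi_1)=v_2v_3+L_1$, invariance gives $L_1\psi=-v_2v_3\psi$. Hence
\begin{equation}\label{eq:L1}
v_2v_3L_1\psi=\psi,\qquad L_1^2\psi=-\psi .
\end{equation}
Under the $L_i$, the space $\Sigma(\fm)^{\fsp(k)}$ is a sum of two copies of $S^kE$, on which the Casimir operator $L_1^2+L_2^2+L_3^2$ equals $-k(k+2)$. Therefore
\[
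Q^2\psi=\bigl(-L_2^2-L_3^2+2v_2v_3L_1\bigr)\psi=\bigl(k(k+2)-1+2\bigr)\psi=(k+1)^2\psi .
\]
Finally, $v_2,v_3,J_2X_a,J_3X_a$ are orthonormal, so $-C(X_a)^2=2+2v_2v_3\cdot J_2X_a\cdot J_3X_a$. Summing over $a$ and using $J_3=J_1J_2$, we get $-\sum_aC(X_a)^2=8k+8v_2v_3L_1$. By \eqref{eq:L1}, this means $\sum_a|C(X_a)\psi|^2=8(k+1)$. Expanding the left side of \eqref{eq:squares} now gives the right side.
\end{proof}

\begin{Theorem}\label{thm:killing}
For odd $k>1$, no non-zero invariant spinor is generalised Killing. For $k=1$, the invariant spinors have a basis of generalised Killing spinors, and these are Killing exactly when $t=\frac12$. The metric $g_{1/2}$ on $\CP^3$ is Einstein and nearly K\"ahler.
\end{Theorem}

\begin{proof}
Let $\psi$ be an invariant generalised Killing spinor of unit length. Its endomorphism $A$ is determined by $\psi$, hence invariant, and so it is a real scalar on $\cH$. By \eqref{eq:nabla}, the left side of \eqref{eq:squares} vanishes for some $b$. But $|\langle Q\psi,\psi\rangle|\leq k+1$, so the right side is at least
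\[
8(k+1)-8(k+1)|b|+4kb^2=2(k+1)(|b|-2)^2+2(k-1)b^2 .
\]
This is positive when $k>1$, which proves the first claim.

For $k=1$, take a basis of invariant unit spinors with $Q\psi=2\epsilon\psi$, where $\epsilon=\pm1$. Then \eqref{eq:squares} vanishes at $b=2\epsilon$, so $C(X)\psi=2\epsilon X\cdot\psi$. On $E$, the $L_i$ multiply as the quaternions $i,j,k$. Hence $(v_2L_2)^2=1$ on $\Sigma(\fm)^{\fsp(1)}$, and $(v_2L_2)(v_3L_3)\psi=v_2v_3L_1\psi=\psi$. It follows that $v_2L_2\psi=v_3L_3\psi=\frac12Q\psi=\epsilon\psi$, that is, $L_i\psi=-\epsilon v_i\cdot\psi$ for $i=2,3$. By \eqref{eq:nabla}, $\psi$ is generalised Killing with
\[
A=-\epsilon\bigl((1-t)\Id_\cV+t\Id_\cH\bigr).
\]
This is a scalar exactly when $t=\frac12$. Finally, a spin $6$-manifold with a non-trivial Killing spinor of non-zero real Killing constant is Einstein \cite{Fr80} and nearly K\"ahler \cite{Gr}.
\end{proof}

\begin{Remark}
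The value $t=\frac12$ agrees with \cite{ACFH}. The Fubini--Study metric, to which the Killing spinors are attributed in \cite[Section~3.2.3]{AH}, is $g_1$.
\end{Remark}

\subsection{Quaternionic projective space}

Here $H=\Sp(1)\times\Sp(n)$ acts on $\fm=\HH^n$ as in Lemma~\ref{lem:sp}.

\subsubsection{Invariant spin$^r$ structures and spinors}

\begin{Theorem}\label{thm:hp}
If $n$ is odd, the least values are $r=3$ and $m=n$, and then $\dim I^m_\varphi=1$. If $n$ is even, they are $r=4$ and $m=n+1$, and then $\dim I^m_\varphi=2n+2$.
\end{Theorem}

\begin{proof}
For $n\geq2$ and $r\leq4$, the map $\varphi_*$ vanishes on the simple algebra $\fsp(n)$, whose dimension exceeds that of $\so(r)$. For $n=1$ and $r\leq3$, it vanishes on one of the two factors of $\fh$. These are exchanged by conjugation in $\Sp(2)$, so we may assume that it vanishes on the second. By Lemma~\ref{lem:sp} and self-duality, $\dim I^m_\varphi$ is then the multiplicity of $S^nE$ in $\Sigma_r^{\otimes m}$.

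If $\varphi$ is trivial, this multiplicity is zero. The non-trivial real $\Sp(1)$-modules of dimension at most $4$ are $\R^3$, $\R^3\oplus\R$ and $\HH$. By \eqref{eq:char}, their spin modules are
\[
E,\qquad E\oplus E,\qquad E\oplus\C\oplus\C .
\]
The weights of $E^{\otimes j}$ are congruent to $j$ modulo $2$, and the largest is $j$, with multiplicity one. So $S^nE$ occurs in $E^{\otimes j}$ only if $j\geq n$ and $j\equiv n\pmod 2$, and it occurs once in $E^{\otimes n}$.

For $n$ odd, this proves the claim, with $\varphi$ given by $\R^3$. For $n$ even, it excludes the first two modules, since $m$ is odd. For the third,
\[
(E\oplus\C\oplus\C)^{\otimes m}\cong\bigoplus_{j=0}^m\binom mj2^{m-j}E^{\otimes j}.
\]
This can contain $S^nE$ only if $m\geq n$, hence only if $m\geq n+1$. For $m=n+1$, the only term that contributes is $j=n$, and it gives multiplicity $2(n+1)$.
\end{proof}

\subsubsection{Special spin$^r$ spinors}

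\begin{Corollary}\label{cor:hp}
For $n$ odd, the invariant $n$-twisted spin$^3$ spinors are spanned by a parallel pure spinor. Its endomorphisms $\hat\eta_{kl}$ span a quaternionic K\"ahler structure.
\end{Corollary}

\begin{proof}
Lemma~\ref{lem:pure} gives purity, and shows that the $\hat\eta_{kl}$ span the left multiplications by imaginary quaternions. This subspace of $\so(\fm)$ is $H$-invariant, so it defines a parallel subbundle. For $n=1$, one also asks that the metric be Einstein and half conformally flat, which holds on the round sphere $S^4$.
\end{proof}

\subsection{Octonionic projective plane}

Here $H=\Spin(9)$ and $\fm\otimes\C=\Sigma_9$.

\subsubsection{Invariant spin$^r$ structures}

The algebra $\so(9)$ is simple and has only inner automorphisms. So $\varphi$ is trivial for $r\leq8$. For $r=9$, it is either trivial or conjugate to the standard double covering.

\subsubsection{Invariant spin$^r$ spinors}

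The central element $-1\in\Spin(9)$ acts as $-1$ on weight vectors with entries in $\mathbb Z+\frac12$, and trivially on the others. Let $W\subseteq\Sigma_{16}$ be its $(-1)$-eigenspace.

\begin{Lemma}\label{lem:W}
$W\cong V(\frac32,\frac12,\frac12,\frac12)$.
\end{Lemma}

\begin{proof}
Split the set $P$ of weights of $\fm$ as $P_+\cup P_-$, according to whether the number of minus signs is even or odd. Let $\varepsilon_1,\dots,\varepsilon_4$ be the standard basis of $\R^4$, and put
\[
p_\pm=\sum_{\mu\in P_\pm}e^\mu,\qquad u=\sum_i(e^{\varepsilon_i}+e^{-\varepsilon_i}),\qquad
T=\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}.
\]
If $a_1,\dots,a_4$ are the columns of $T$, then $P_+=\{\pm a_i\}$ and $P_-=\{\pm(a_1-\varepsilon_i)\}$. The half-sums $\frac12(\pm a_1\pm\dots\pm a_4)$ form the set $T(P)$. Since $T^2=\Id$, we have $Ta_i=\varepsilon_i$ and $T(a_1-\varepsilon_i)=\varepsilon_1-a_i\in P_-$. So $T(P_+)=\{\pm\varepsilon_i\}$ and $T(P_-)=P_-$.

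Thus the part of the product \eqref{eq:char} coming from $P_+$ is $u+p_-$. Changing the sign of one coordinate shows that the part coming from $P_-$ is $u+p_+$. Therefore
\begin{equation}\label{eq:triality}
\ch\Sigma_{16}=(u+p_-)(u+p_+).
\end{equation}
The terms $u^2$ and $p_-p_+$ have integral weights, so $\ch W=u(p_++p_-)=(\ch\C^9-1)\ch\Sigma_9$. By Lemma~\ref{lem:pieri}, $\C^9\otimes\Sigma_9\cong V(\frac32,\frac12,\frac12,\frac12)\oplus\Sigma_9$, and the claim follows.
\end{proof}

\begin{Theorem}\label{thm:op}
The least values are $r=9$ and $m=3$, and then $\dim I^m_\varphi=4$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:W}, $\Sigma_{16}$ contains no copy of $\Sigma_9$. It therefore has no invariant vector $\psi\neq0$, since $X\mapsto X\cdot\psi$ would embed $\fm\otimes\C=\Sigma_9$ in $\Sigma_{16}$. So $\varphi$ must be non-trivial. This forces $r\geq9$, and for $r=9$ we may take $\varphi$ to be the double covering.

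For odd $m$, the element $-1$ acts on $\Sigma_9^{\otimes m}$ as $-1$. By self-duality,
\[
I^m_\varphi\cong\Hom_\fh\bigl(\Sigma_{16},\Sigma_9^{\otimes m}\bigr)=\Hom_\fh\bigl(W,\Sigma_9^{\otimes m}\bigr).
\]
This vanishes for $m=1$. For $m=3$, apply Lemma~\ref{lem:pieri} twice. First, $\Sigma_9\otimes\Sigma_9$ is the sum of the five modules with highest weights
\[
(0,0,0,0),\quad(1,0,0,0),\quad(1,1,0,0),\quad(1,1,1,0),\quad(1,1,1,1).
\]
The weight $(\frac32,\frac12,\frac12,\frac12)$ differs by an element of $P$ from each of the last four, but not from the first. Hence $W$ occurs exactly four times in $\Sigma_9^{\otimes3}$.
\end{proof}

Theorems~\ref{thm:su}, \ref{thm:symp}, \ref{thm:hp} and~\ref{thm:op}, together with Lemma~\ref{lem:lift}, give the numerical columns of Table~\ref{tab}. Part~(a) is given by Corollaries~\ref{cor:su} and~\ref{cor:hp}, and part~(b) is Theorem~\ref{thm:killing}. Part~(c) holds because $\HP^n$ and $\OP^2$ are symmetric. This completes the proof of the main theorem.

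\end{document}
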